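\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\X{{\mathbf X}}
\def\x{{\mathbf x}}
\def\D{{\mathbf D}}
\def\d{{\mathbf d}}
\def\Gama{{\boldsymbol \Gamma}}
\def\gama{{\boldsymbol \gamma}}
\def\alfa{{\boldsymbol \alpha}}
\def\Delt{{\boldsymbol \Delta}}
\def\delt{{\boldsymbol \delta}}
\def\Om{{\boldsymbol \Omega}}
\def\sbar{{\bar\sigma}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Uniqueness Is Enough: Sharp Recovery Thresholds for Convolutional Sparse Coding with Arbitrary Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convolutional sparse model describes a long signal as a sum of shifted filters, only a few of which are active in any neighborhood. The sparse code is unique when its local sparsity $k$ is below half the Stripe-Spark $\sigma_\infty$ of the dictionary. Pursuit algorithms, however, are known to find it only under much stronger conditions, such as a low mutual coherence. We show that for noiseless one-dimensional signals, uniqueness alone is enough. For arbitrary filters and every $k<\sigma_\infty/2$, a dynamic program over affine subspaces recovers the code in time polynomial in the signal length, with an exponent that depends only on $k$. This threshold is exact: for one fixed filter bank, the problem is NP-complete at $k=\sigma_\infty/2$. For zero-padded signals, every filter bank admits a linear-time pursuit below one third of its Stripe-Spark and a sliding-window pursuit below one quarter, and the quarter is optimal. Finally, the Stripe-Spark of a filter bank can be computed to within a factor of two, and no algorithm achieves a smaller factor.
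\end{abstract}

\begin{IEEEkeywords}
Sparse Representations, Convolutional Sparse Coding, Stripe-Spark, Recovery Guarantees, Local Processing, Computational Complexity.
\end{IEEEkeywords}

\section{Introduction}

Sparse representations model a signal $\X$ as a combination of a few atoms from a dictionary $\D$, and seek this combination by solving
\begin{equation}
\min_{\Gama}\ \|\Gama\|_0 \ \text{ s.t. }\ \D\Gama=\X .
\end{equation}
Two thresholds govern this problem. A solution is unique if it has fewer non-zeros than half the Spark of $\D$, and it can be found efficiently if it obeys a stricter bound given by the mutual coherence \cite{DonohoElad}. In general the problem is NP-hard \cite{Natarajan}, and exhaustive search takes time exponential in the number of non-zeros.

In convolutional sparse coding \cite{Grosse,Bristow}, the atoms are all the shifts of $m$ filters of length $n$, and the signal has length $N\gg n$. Papyan, Sulam and Elad \cite{PartI,Journal} observed that sparsity in this model should be measured locally, by the largest number $\|\Gama\|_{0,\infty}$ of non-zeros that affect a single patch. They proved that a code is unique if
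\begin{equation}\label{eq:unique}
\|\Gama\|_{0,\infty}<\tfrac12\,\sigma_\infty(\D),
\end{equation}
where $\sigma_\infty$ is the Stripe-Spark. They also proved that Basis Pursuit (BP) and Orthogonal Matching Pursuit (OMP) recover it if
\begin{equation}\label{eq:coherence}
\|\Gama\|_{0,\infty}<\tfrac12\left(1+1/\mu(\D)\right),
\end{equation}
where $\mu$ is the mutual coherence.

These two conditions are far apart. The second allows at most $O(\sqrt n)$ non-zeros per stripe, and almost none for the smooth filters suited to natural signals \cite{SimonElad}. The first allows $n/2$ for almost every filter bank. Between them, the code is determined by the signal, but the theory offers no way to find it. Exhaustive search does not help, since the total number of non-zeros grows in proportion to $N$. This leads to three questions about an \emph{arbitrary} filter bank:
\begin{enumerate}
\item Does the uniqueness condition \eqref{eq:unique} by itself permit recovery in time polynomial in $N$?
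\item Up to which sparsity can the code be recovered locally, through a sliding window?
\item Can the uniqueness threshold be computed from the filters?
\end{enumerate}

We answer each question with a sharp constant. Our main result, Theorem~\ref{thm:main}, answers the first one positively, and Theorem~\ref{thm:hard} shows that the strict inequality in \eqref{eq:unique} cannot be relaxed even to an equality. The answer to the second question is one quarter of the Stripe-Spark (Theorem~\ref{thm:local}). The answer to the third is that the threshold can be computed up to a factor of two, and no better (Theorem~\ref{thm:compute}). Table~\ref{tab} summarizes the recovery guarantees.

\begin{table}[t]\centering
\begin{tabular}{|l|l|}\hline
Local sparsity $k$ & Guarantee \\ \hline
$k<\sigma/4$ & sliding window, for every filter bank \\ \hline
$k=\sigma/4$ & no finite window, for some filter bank \\ \hline
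$k<\sigma/3$ & $O(N)$ operations, for every filter bank \\ \hline
$k<\sigma/2$ & polynomial time, for every filter bank \\ \hline
$k=\sigma/2$ & NP-complete, for some filter bank \\ \hline
\end{tabular}
\caption{Recovery thresholds in terms of the Stripe-Spark $\sigma$. The first three rows concern zero-padded signals.}
\label{tab}
\end{table}

Earlier recovery guarantees place further conditions on the dictionary or the support. Those in \cite{PartI,Journal} rest on coherence or on related conditioning assumptions, and greedy methods tailored to the $\ell_{0,\infty}$ constraint were developed in \cite{Plaut}. Stronger bounds are known for subsampled random convolutions \cite{MRW}, and for streams of pulses that are sampled with special kernels and arrive in separated bursts \cite{Tur}. For banded covariance matrices, dynamic programming gives approximation schemes that depend on the condition number \cite{DasKempe}. To our knowledge, no polynomial bound was known under \eqref{eq:unique} alone.

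Our algorithm is a relative of the Viterbi decoder \cite{Viterbi}. Over a finite field that decoder has finitely many states. Over the reals it does not, and the difficulty is to prove that only polynomially many arise. The proof adapts two known ideas: cutting a long product of matrices into factors of equal rank, as in \cite{HOPW}, and counting the paths of an automaton in which few ambiguous segments can follow one another, as in \cite{WeberSeidl}.

We stress the limits of these results. They concern noiseless, one-dimensional signals. The exponent in Theorem~\ref{thm:main} grows rapidly with $k$, so the theorem locates the boundary of tractability in $N$ and does not supply a practical solver. In particular, it does not improve the guarantees for BP or OMP.

The paper is organized as follows. Section~\ref{sec:model} reviews the model, and Section~\ref{sec:gap} measures the gap between \eqref{eq:unique} and \eqref{eq:coherence}. Section~\ref{sec:study} presents the algorithm, its guarantee and the matching hardness result. Section~\ref{sec:local} treats local pursuit and computability, and Section~\ref{sec:conclusion} concludes. The longer proofs appear in the appendices.

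\section{The Convolutional Sparse Model -- Preliminaries}\label{sec:model}

A filter bank consists of $m$ real filters $\d_1,\dots,\d_m$, supported on $\{0,\dots,n-1\}$. A code $\Gama$ assigns a block $\alfa_t\in\mathbb R^m$ to every position $t\in\mathbb Z$, and generates the signal
\begin{equation}
(\D\Gama)(i)=\sum_{t}\sum_{c=1}^m \alfa_t(c)\,\d_c(i-t).
\end{equation}
In the \emph{cyclic} model of \cite{PartI}, both $\Gama$ and $\X$ are periodic with period $N\ge 2n-1$. In the \emph{zero-padded} model, $\Gama$ is finitely supported. The filters need not be normalized. In statements about bit complexity or computability, filters and signals are rational.

The patch $\x_i=(\X(i),\dots,\X(i+n-1))$ depends only on the \emph{stripe}
\begin{equation}
\gama_i=(\alfa_{i-n+1},\dots,\alfa_{i+n-1})\in\mathbb R^{w},\quad w=(2n-1)m.
\end{equation}
We write this dependence as $\x_i=\Om\gama_i$, where the stripe dictionary $\Om$ is the same for all $i$. The local sparsity of a code is $\|\Gama\|_{0,\infty}=\max_i\|\gama_i\|_0$. In the zero-padded model we index the stripes so that $\gama_i=\mathbf 0$ for $i\le0$ and for $i\ge N$.

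\begin{defn}
The Stripe-Spark $\sigma_\infty$ is the smallest value of $\|\Delt\|_{0,\infty}$ over all $N$-periodic $\Delt\ne\mathbf 0$ with $\D\Delt=\mathbf 0$. The Stripe-Spark $\sbar$ of the filter bank is the same minimum over all finitely supported $\Delt$. An empty minimum is $\infty$.
\end{defn}
\noindent
A finitely supported null vector can be repeated with any long enough period. Hence $\sigma_\infty\le\sbar$ for all large $N$.

\section{From Coherence to the Stripe-Spark}\label{sec:gap}

For $m\ge2$, the Welch bound \cite{Welch} gives $\mu(\D)\ge 1/(2\sqrt n)$. No choice of filters can therefore carry \eqref{eq:coherence} beyond the order $\sqrt n$. The Stripe-Spark is typically much larger.

\begin{thm}{(Stripe-Spark of generic filters):}\label{thm:generic}
For almost every filter bank, $\sigma_\infty\ge n+1$ for all $N\ge 2n-1$.
\end{thm}
\noindent
This is an analogue of the fact that generic convolutional codes have maximal distance \cite{RS}. We include a short proof in Appendix~\ref{app:generic}. None of the results below assumes that the filters are generic.

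\section{Theoretical Study}\label{sec:study}

\subsection{Trajectories and Patterns}

We first express the global equation as a chain of local ones. A stripe $\gama'$ \emph{continues} $\gama$ if the last $2n-2$ blocks of $\gama$ are the first $2n-2$ blocks of $\gama'$.

\begin{defn}
A \emph{trajectory} on $[s,t]$ is a sequence of stripes $\gama_s,\dots,\gama_t$, each continuing the previous one, with $\Om\gama_i=\x_i$ for all $i$. It is \emph{homogeneous} if instead $\Om\gama_i=\mathbf 0$ for all $i$.
\end{defn}
\noindent
The cyclic solutions of $\D\Gama=\X$ are exactly the trajectories on $[0,N]$ with $\gama_0=\gama_N$. The difference of two trajectories is homogeneous. We use the uniqueness condition only through the next observation.

\begin{lemma}\label{lem:U}
Let $2k<\sigma_\infty$ or $2k<\sbar$. Consider a homogeneous trajectory on a subinterval of $[0,N]$ whose first and last stripes are zero. If all its stripes are $2k$-sparse, then they are all zero.
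\end{lemma}
\begin{proof}
Pad the trajectory with zero stripes. This produces a finitely supported null vector of $\D$, and also an $N$-periodic one, each with $\ell_{0,\infty}$ norm at most $2k$.
\end{proof}

\begin{defn}
A \emph{pattern} on $[s,t]$ is a sequence $p=(P_s,\dots,P_t)$ of subsets of $\{1,\dots,w\}$, each of size at most $k$. A trajectory \emph{follows} $p$ if every $\gama_i$ is supported in $P_i$. The \emph{relation} $R(p)$ is the set of pairs $(\gama_s,\gama_t)$ over all trajectories that follow $p$.
\end{defn}
\noindent
The relation $R(p)$ is either empty or an affine subspace of $\mathbb R^{2w}$. It records everything about $p$ that matters outside $[s,t]$. In particular, when a support is appended to $p$, the new relation depends only on $R(p)$ and on that support. We denote by $Q\le(w+1)^k$ the number of possible supports.

\subsection{Recovery up to the Uniqueness Limit}

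The following algorithm, which we call \emph{Subspace Trellis Pursuit} (STP), keeps one pattern for each relation.
\begin{enumerate}
\item List all the patterns on $[0,0]$. In the zero-padded model, list only the pattern $P_0=\emptyset$.
\item For $t=1,\dots,N$, append each of the $Q$ supports to each listed pattern. Discard the patterns whose relation is empty. Among patterns with the same relation, keep only one.
\item Find a listed pattern whose relation contains a pair of the form $(\gama,\gama)$. Return a trajectory that follows it and has equal end stripes. If there is no such pattern, report failure.
\end{enumerate}
By induction on $t$, the list represents every non-empty relation of a pattern on $[0,t]$ with an admissible start. STP therefore finds a solution with $\|\Gama\|_{0,\infty}\le k$ whenever one exists. What is in doubt is its cost, since there are $Q^{t+1}$ patterns on $[0,t]$ and their relations may be exponentially many. Our main theorem says that uniqueness prevents this.

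\begin{thm}{(Global recovery guarantee using the Stripe-Spark):}\label{thm:main}
Let $\D$ be any convolutional dictionary, and let $1\le k<\sigma_\infty/2$. For every signal $\X$, STP returns the unique solution of $\D\Gama=\X$ with $\|\Gama\|_{0,\infty}\le k$, or correctly reports that there is none. Its list never exceeds
\begin{equation}\label{eq:list}
(2mN)^{f(k)},\qquad f(k)=(2k+1)(4k+10)^{k+1},
\end{equation}
patterns. Its running time is polynomial in this bound and in the bit length of the input. The same holds in the zero-padded model for $k<\sbar/2$.
\end{thm}

The proof is given in Appendix~\ref{app:main}, and its idea is as follows. Relations multiply when there are \emph{detours}: two patterns that lead from one affine set of stripes to another, but match their points differently. Each detour yields a homogeneous trajectory that starts from zero. Given $k+1$ consecutive detours, some combination of these trajectories also ends at zero, because the final stripes lie in a space of dimension at most $k$. This combination uses the main route and only one detour at a time, so its stripes are $2k$-sparse, in contradiction to Lemma~\ref{lem:U}. Thus a route is described by at most $k$ decisions. The affine sets are not known in advance, and an induction on the rank of the relations shows that there are few of them.

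The bound \eqref{eq:list} involves no coherence, condition number or dynamic range. Its exponent depends on the \emph{local} sparsity alone, while $\Gama$ may have a number of non-zeros proportional to $N$. The proof does not use shift invariance either, so it also applies to filters that vary with the position.

\subsection{Hardness at the Uniqueness Limit}

One might suspect that the banded structure of $\D$ is what makes the problem tractable, with or without uniqueness. This is not the case.

\begin{thm}{(Hardness at half the Stripe-Spark):}\label{thm:hard}
There is a fixed integer filter bank with $\sigma_\infty\ge8$ for all $N$, and $\sigma_\infty=8$ for all large $N$, for which the following problem is NP-complete: given a cyclic signal $\X$, decide whether $\D\Gama=\X$ has a solution with $\|\Gama\|_{0,\infty}\le4$.
\end{thm}
\noindent
The construction appears in Appendix~\ref{app:examples}. Unless $\mathrm P=\mathrm{NP}$, the largest fraction of the Stripe-Spark below which all filter banks admit polynomial-time recovery is therefore exactly one half.

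\section{Local Pursuit and Computability}\label{sec:local}

STP may have to read the whole signal before it commits to a single coefficient. We now ask when this can be avoided, working in the zero-padded model.

Define the \emph{sliding-window pursuit with delay $B$} as follows. Having decoded $\gama_t$, it finds any trajectory of $k$-sparse stripes on $[t,t+B+1]$ that starts at $\gama_t$. It accepts the second stripe of this trajectory as $\gama_{t+1}$, and advances by one position. The cost of each step is independent of $N$.

\begin{thm}{(Local recovery guarantees using the Stripe-Spark):}\label{thm:local}
Fix any filter bank, and consider zero-padded codes with $\|\Gama\|_{0,\infty}\le k$.
\begin{enumerate}
\item[a)] If $k<\sbar/4$, there is a delay $B$, independent of $N$, with which the sliding-window pursuit recovers every such code.
\item[b)] If $k<\sbar/3$, the list of STP has size bounded independently of $N$, and STP recovers every such code in $O(N)$ arithmetic operations.
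\item[c)] Part a) fails at $k=\sbar/4$ for some filter bank, and not only for this algorithm. For every $T$, there are two such codes that vanish at negative positions and differ at position $0$, while their signals agree up to time $T$.
\end{enumerate}
\end{thm}

Parts a) and b) rest on one principle, proved in Appendix~\ref{app:local}. A sparse null vector that starts from zero and survives long enough can always be terminated, at the price of at most doubling its local sparsity. The same principle addresses our third question. For a given $N$, the Stripe-Spark can be found by a finite search, but a guarantee for a filter bank should cover all signal lengths at once.

\begin{thm}{(Computing the Stripe-Spark):}\label{thm:compute}
\leavevmode
\begin{enumerate}
\item[a)] There is an algorithm that, given a rational filter bank, computes a number $\sigma^+$ with $\sigma^+\le\sbar\le2\sigma^+$.
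\item[b)] For every $\epsilon\in(0,1)$ there are integers $n$, $m$ and $K$ such that no algorithm, given $m$ integer filters of length $n$, distinguishes between the following two cases: (i) $\sbar\le K$; (ii) $\sbar\ge(2-\epsilon)K$, and $\sigma_\infty\ge(2-\epsilon)K$ for all $N$.
\end{enumerate}
\end{thm}
\noindent
Consequently, no computable refinement of the mutual coherence can characterize uniqueness for all signal lengths. Every computable lower bound on $\sbar$ loses a factor arbitrarily close to two, or more, on some filter bank, and $\sigma^+$ never loses more than two.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have shown that in noiseless one-dimensional convolutional sparse coding, the condition that guarantees uniqueness also guarantees recovery in time polynomial in the signal length, for all filters. We have also identified the exact fraction of this range in which a sliding window always suffices, and the exact accuracy to which the range can be computed.

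Several questions remain. We do not know whether the exponent $f(k)$ can be made polynomial in $k$, or whether one third is the true threshold for linear time. Our proofs use the fact that a single stripe separates the past from the future, and so they do not extend to images. Whether uniqueness implies tractability in two dimensions is open.

\appendices

\section{Recovery up to the Uniqueness Limit (Proof of Theorem~\ref{thm:main})}\label{app:main}

Fix $\X$. We bound the number of distinct non-empty relations over all subintervals of $[0,N]$.

\subsection{The Rank of a Relation}

For a non-empty affine subspace $R\subset\mathbb R^w\times\mathbb R^w$, let $\Dom R$ and $\Ran R$ be its projections on the two factors. Define the linear spaces
\begin{align*}
\Ker R&=\{a-a' : (a,b),(a',b)\in R\text{ for some }b\},\\
\Ind R&=\{b-b' : (a,b),(a,b')\in R\text{ for some }a\}.
\end{align*}
Since $R$ is affine, adding $(u,v)\in\Ker R\times\Ind R$ to a point of $R$ gives a point of $R$. Computing $\dim R$ through either projection shows that
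\begin{equation*}
\dim\Dom R-\dim\Ker R=\dim\Ran R-\dim\Ind R .
\end{equation*}
We call this number $\rk R$. For the relation of a pattern, it lies between $0$ and $k$.

Let $RS$ be the set of pairs $(a,c)$ such that $(a,b)\in R$ and $(b,c)\in S$ for some $b$. If a pattern is cut at some time into two parts $p$ and $q$, which share the support at the cut, then its relation is $R(p)R(q)$.

\begin{lemma}\label{lem:rank}
If $RS\neq\emptyset$, then $\rk RS\le\min(\rk R,\rk S)$. If $\rk RS=\rk S$, then $\Ran RS=\Ran S$ and $\Ind RS=\Ind S$. If $\rk RS=\rk R$, then $\Dom RS=\Dom R$ and $\Ker RS=\Ker R$.
\end{lemma}
\begin{proof}
We have $\Ran RS\subset\Ran S$ and $\Ind RS\supset\Ind S$. Hence $\rk RS\le\rk S$, with equality only if both inclusions are equalities. The claims about $R$ are symmetric.
\end{proof}

Let $\mathcal R_d$ be the set of triples $(s,t,R)$ with $0\le s<t\le N$, where $R$ is the non-empty relation of some pattern on $[s,t]$ and $\rk R\ge d$. Thus $\mathcal R_{k+1}=\emptyset$. Put
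\begin{equation*}
Z=NQ^2,\qquad \Lambda_d=Z\,(1+|\mathcal R_{d+1}|).
\end{equation*}
We will prove that
\begin{equation}\label{eq:recursion}
\Lambda_{d-1}\le\Lambda_d^{\,4k+10}\qquad\text{for }0\le d\le k .
\end{equation}
Fix $d$ and write $\Lambda=\Lambda_d$. From here on, every relation is understood to carry its time interval.

\subsection{Cutting a Pattern into Letters}

A \emph{letter} is the non-empty relation of a pattern on some $[s,t]$ such that either $t=s+1$, or the restriction of the pattern to $[s,t-1]$ has a relation of rank greater than $d$. A letter is determined either by a time and two supports, or by a member of $\mathcal R_{d+1}$ and one support. There are therefore at most $\Lambda$ letters.

Let $p$ be a pattern whose relation has rank exactly $d$. By Lemma~\ref{lem:rank}, every part of $p$ has rank at least $d$. Scan $p$ from the left, and repeatedly cut off the shortest initial part of positive length that has rank $d$. This gives
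\begin{equation*}
p=p_1p_2\cdots p_\ell\,q,\qquad \ell\ge1 ,
\end{equation*}
where each $R_j=R(p_j)$ is a letter of rank $d$. The remainder $q$ is either absent or has $R(q)\in\mathcal R_{d+1}$. Each product $R_jR_{j+1}$ also has rank $d$, again by Lemma~\ref{lem:rank}. For $1\le j<\ell$, define
\begin{equation*}
A_j=\Ran R_j\cap\Dom R_{j+1}.
\end{equation*}
This is a non-empty affine set of dimension at most $k$.

\begin{lemma}\label{lem:bijection}
For $1<j<\ell$, the set $R_j\cap(A_{j-1}\times A_j)$ is the graph of a bijection $\phi_j:A_{j-1}\to A_j$.
\end{lemma}
\begin{proof}
Let $a\in A_{j-1}$. By Lemma~\ref{lem:rank}, $a\in\Dom R_j=\Dom R_jR_{j+1}$. Hence there is $b\in\Dom R_{j+1}$ with $(a,b)\in R_j$, and this $b$ lies in $A_j$.

Suppose that $b'\in A_j$ also satisfies $(a,b')\in R_j$. Choose $c$ and $c'$ with $(b,c),(b',c')\in R_{j+1}$. Then $c-c'\in\Ind R_jR_{j+1}=\Ind R_{j+1}$, so $(b',c)\in R_{j+1}$ as well. We thus have two trajectories from $a$ to $c$ that follow $p_jp_{j+1}$, one through $b$ and one through $b'$. Their difference is zero by Lemma~\ref{lem:U}, so $b=b'$.

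The same argument applied backwards, to $R_{j-1}R_j$, shows that each $b\in A_j$ has exactly one partner in $A_{j-1}$.
\end{proof}

Any trajectory that follows $p$ visits $A_j$ at the $j^{th}$ cut. Consequently, for $\ell\ge2$,
\begin{equation}\label{eq:factor}
R(p)=R_1\;\mathrm{graph}(\phi)\;R_\ell\;R(q),
\end{equation}
where $\phi=\phi_{\ell-1}\circ\dots\circ\phi_2$ maps $A_1$ onto $A_{\ell-1}$. For $\ell=2$, $\phi$ is the identity on $A_1$. The factor $R(q)$ is omitted if $q$ is absent. It remains to count the possible maps $\phi$.

\subsection{Counting the Maps}

Build a directed multigraph as follows. Its vertices are the pairs $(\tau,A)$, where $A=\Ran R\cap\Dom R'$ is non-empty, $R$ is a letter ending at time $\tau$, and $R'$ is a letter starting at $\tau$. Three consecutive letters $R,R',R''$ may define two such vertices, with sets $A$ and $A'$. We join them by an edge if $R'\cap(A\times A')$ is the graph of a bijection from $A$ to $A'$, and we label the edge by this bijection.

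The graph has at most $\Lambda^2$ vertices and at most $\Lambda^3$ edges, and time increases along every edge. The \emph{map} of a walk is the composition of its labels. By Lemma~\ref{lem:bijection}, the map $\phi$ in \eqref{eq:factor} is the map of a walk.

For each edge, fix a pattern whose relation is the middle letter $R'$. Joining these patterns gives every walk a pattern. At a junction we may use either of the two supports, since both contain the supports of all points of the vertex set. Each point of the initial set of a walk then starts a trajectory that follows this pattern and moves from vertex to vertex according to the labels.

Call a pair of vertices \emph{ambiguous} if two walks from the first to the second have different maps.

\begin{lemma}\label{lem:detours}
No walk consists of $k+1$ consecutive pieces, each having an ambiguous pair of endpoints.
\end{lemma}
\begin{proof}
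Suppose there is such a walk, and let its $i^{th}$ piece lead from the set $B_{i-1}$ to the set $B_i$. There is a \emph{detour} between the same two vertices whose map differs from that of the piece at some point $a_i\in B_{i-1}$.

Start two trajectories at $a_i$. One follows the $i^{th}$ piece and the other follows its detour. From $B_i$ on, both follow the rest of the original walk. Let $\delt^{(i)}$ be their difference, extended by zero stripes back to the start of the walk. It is homogeneous, it is zero up to and including the start of piece $i$, and it is non-zero at the end of piece $i$.

The last stripes of $\delt^{(1)},\dots,\delt^{(k+1)}$ are differences of points of $B_{k+1}$, which has dimension at most $k$. Hence some combination $\delt=\sum_ic_i\delt^{(i)}$, with coefficients not all zero, has a zero last stripe. Its first stripe is zero too.

During piece $i$, the trajectories $\delt^{(j)}$ with $j>i$ vanish, and those with $j<i$ follow the pattern of the original walk. Each stripe of $\delt$ is therefore supported in the union of two sets of size at most $k$, one from the original walk and one from the $i^{th}$ detour. Lemma~\ref{lem:U} now forces $\delt$ to be zero.

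However, let $i$ be the smallest index with $c_i\ne0$. At the end of piece $i$, the stripe of $\delt$ equals that of $c_i\delt^{(i)}$, which is non-zero. This is a contradiction.
\end{proof}

Given a walk, repeatedly cut off its shortest initial part with ambiguous endpoints, and record the last edge of that part. By Lemma~\ref{lem:detours}, at most $k$ edges are recorded. Removing them leaves segments whose endpoints are not ambiguous, so the map of each segment is determined by its endpoints. The map of the whole walk is thus determined by its two end vertices and by at most $k$ edges. The number of possibilities, including the end vertices, is at most
\begin{equation*}
\Lambda^4(1+\Lambda^3)^k\le\Lambda^{4k+4},
\end{equation*}
where we used $\Lambda\ge2$.

\subsection{Completing the Proof}

The remainder contributes at most $1+|\mathcal R_{d+1}|\le\Lambda$ choices. Hence at most $\Lambda^2$ relations of rank $d$ have $\ell=1$. By \eqref{eq:factor}, at most $\Lambda^3\cdot\Lambda^{4k+4}$ have $\ell\ge2$. Adding the relations of higher rank gives
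\begin{equation*}
1+|\mathcal R_d|\le\Lambda+\Lambda^2+\Lambda^{4k+7}\le\Lambda^{4k+9}.
\end{equation*}
Multiplying by $Z\le\Lambda$ proves \eqref{eq:recursion}. Since $\Lambda_k=Z$, we obtain
\begin{equation*}
|\mathcal R_0|\le\Lambda_{-1}\le Z^{(4k+10)^{k+1}} .
\end{equation*}
We have $w+1\le2mN$, and so $Z\le(2mN)^{2k+1}$. (In the zero-padded model we may assume $N\ge 2n-1$.) After each step, the list of STP has at most $|\mathcal R_0|$ entries, and initially it has at most $Q$. This proves \eqref{eq:list}.

Each relation is a projection of the solution set of a linear system with at most $w(N+1)$ unknowns, whose coefficients come from the input. Its reduced echelon form is computable in polynomial time, and it serves to detect duplicates. The last step of STP is one more such system. Finally, the solution is unique because the difference of two solutions is a null vector with $\ell_{0,\infty}$ norm at most $2k$. \hfill$\square$

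\section{Local Guarantees (Proofs of Theorems~\ref{thm:local}a, \ref{thm:local}b and \ref{thm:compute}a)}\label{app:local}

For an integer $K$, let $Y^K_0$ be the set of $K$-sparse stripes in the null space of $\Om$. Let $Y^K_{b+1}$ consist of the members of $Y^K_0$ that have a continuation in $Y^K_b$. Thus $Y^K_b$ is the set of stripes that start a homogeneous trajectory of $K$-sparse stripes with $b$ further steps.

These sets decrease with $b$, and each is a finite union of linear subspaces. A decreasing chain of algebraic sets stabilizes, so $Y^K_{b+1}=Y^K_b$ for some $b=B(K)$. Denote the limit by $Y^K$. Every member of $Y^K$ has a continuation in $Y^K$.

We will use the fact that a real vector space is not a finite union of proper subspaces. In particular, a subspace lies in a finite union of subspaces only if it lies in one of them. For rational filters, the equality $Y^K_{b+1}=Y^K_b$ can therefore be tested, and $B(K)$ and $Y^K$ are computable.

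\begin{lemma}\label{lem:close}
Let $K_2\le K_1$. Suppose that $\delt_0,\dots,\delt_s$ is a homogeneous trajectory of $K_1$-sparse stripes, with $\delt_0=\mathbf 0$ and $\mathbf 0\ne\delt_s\in Y^{K_2}$. Then $\sbar\le K_1+K_2$.
\end{lemma}
\begin{proof}
Write $Y^{K_2}$ as a finite union of subspaces $V_a$. Each $V_a$ consists of $K_2$-sparse vectors, so it lies in a single coordinate subspace of dimension at most $K_2$. Moreover, $V_a$ is covered by the subspaces
\begin{equation*}
\{\delt\in V_a:\ \delt\text{ has a continuation in }V_b\},
\end{equation*}
so one of them is all of $V_a$. Fix such an index $b=\beta(a)$, and a linear map from $V_a$ to $V_{\beta(a)}$ that sends each stripe to a continuation of it.

Prolong the trajectory indefinitely with these maps, so that $\delt_i\in V_{a_i}$ and $a_{i+1}=\beta(a_i)$ for $i\ge s$. Set $\delt_i=\mathbf 0$ for $i<0$. The sequence $a_i$ is eventually periodic, so there is $q\ge s$ with $a_{i+q}=a_i$ for all $i\ge q$. Let $\sum_{j=0}^rc_jz^j$, with $c_r=1$, be the characteristic polynomial of the $q$-step map from $V_{a_q}$ to itself. Define
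\begin{equation*}
\delt'_i=\sum_{j=0}^rc_j\,\delt_{i+jq},\qquad i\in\mathbb Z .
\end{equation*}
By shift invariance, this is a homogeneous trajectory. The Cayley--Hamilton theorem gives $\delt'_q=\mathbf 0$. For $i\ge q$, the stripe $\delt'_{i+1}$ is a linear function of $\delt'_i$, so all later stripes vanish. The stripes with $i\le-rq$ vanish too. If $\delt_{i_0}$ is the first non-zero stripe of the original trajectory, then $\delt'_{i_0-rq}=\delt_{i_0}\neq\mathbf 0$. We have thus obtained a non-zero, finitely supported null vector.

For fixed $i$, at most one of the indices $i+jq$ lies in $[0,q)$, and its stripe is $K_1$-sparse. Negative indices contribute nothing. All the remaining terms lie in a single subspace $V_a$. Hence $\|\delt'_i\|_0\le K_1+K_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}a]
Let $\sigma^+$ be the smallest $K\le w$ such that some non-zero member of $Y^K$ continues the zero stripe. If there is no such $K$, let $\sigma^+=\infty$. This number is computable. The first non-zero stripe of a finitely supported null vector shows that $\sigma^+\le\sbar$. Lemma~\ref{lem:close}, with $s=1$ and $K_1=K_2=\sigma^+$, gives $\sbar\le2\sigma^+$.
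\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}a]
Take $B=B(2k)$, and suppose that $\gama_t$ has been decoded correctly. The true code provides an admissible trajectory, so the search succeeds. The difference $\delt$ between the trajectory found and the true one is homogeneous, with $2k$-sparse stripes. It satisfies $\delt_t=\mathbf 0$ and $\delt_{t+1}\in Y^{2k}_B=Y^{2k}$. If $\delt_{t+1}$ were non-zero, Lemma~\ref{lem:close} would give $\sbar\le4k$. Hence $\gama_{t+1}$ is correct as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}b]
Take $B=B(k)$ and $t>B$. Consider two trajectories on $[0,t]$ that start at zero and follow patterns agreeing on $[t-B,t]$. Their difference $\delt$ has $2k$-sparse stripes throughout, and $k$-sparse stripes on $[t-B,t]$. Thus $\delt_{t-B}\in Y^k$. Since $\sbar>3k$, Lemma~\ref{lem:close} gives $\delt_{t-B}=\mathbf 0$.

The last $B+1$ supports of a listed pattern therefore determine the stripe at time $t-B$, and with it the relation of the pattern. So the list has at most $Q^{B+1}$ entries, a bound that also holds for $t\le B$. Each step of STP now requires a bounded amount of linear algebra. The code is read off backwards, one stripe at a time, along the stored relations of the surviving pattern.
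\end{proof}

\section{Sharpness (Proofs of Theorems~\ref{thm:hard}, \ref{thm:local}c and \ref{thm:compute}b)}\label{app:examples}

\subsection{Encoding a Switched System in a Filter Bank}

A \emph{network} is a finite set of \emph{tracks} $e$, each with two rational matrices $T_e$ and $G_e$ of size $h\times D_e$. A \emph{flow} with input $y$ consists of sequences $u_e(j)\in\mathbb R^{D_e}$ such that
\begin{equation}\label{eq:flow}
\sum_eT_eu_e(j)-\sum_eG_eu_e(j-1)=y(j),\qquad j\in\mathbb Z .
\end{equation}
Track $e$ is \emph{active} at $j$ if $u_e(j)\neq0$. A flow is \emph{simple} if at most one track is active at each $j$. Put $D_*=\max_eD_e$.

\begin{lemma}\label{lem:network}
Given a network and an integer $W\ge D_*$, one can compute an integer filter bank of length $n=2L$, and linear maps $y\mapsto\X_y$ and $u\mapsto\Gama_u$, with the following properties. The sizes $L$ and $m$ depend only on $W$, on $h$ and on the number of tracks.
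\begin{enumerate}
\item[i)] If $u$ is a flow with input $y$, then $\D\Gama_u=\X_y$. Each track active at $j$ contributes between $1$ and $W$ non-zeros at each of the positions $(4j+i)L$, $i=0,1,2,3$, and there are no other non-zeros. In particular, $\|\Gama_u\|_{0,\infty}\le4W$ if $u$ is simple.
\item[ii)] Let $\Gama$ and $y$ be both periodic or both finitely supported. If $\D\Gama=\X_y$ and
\begin{equation*}
\|\Gama\|_{0,\infty}<8(W-D_*+1),
\end{equation*}
then there is a simple flow with input $y$, periodic or finitely supported accordingly. If $y=0$ and $\Gama\ne\mathbf 0$, this flow can be chosen non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_e$ be a $W\times D_e$ Vandermonde matrix with nodes $1,\dots,W$, and let $C_e^+$ be a rational left inverse. For $u\ne0$, the vector $C_eu$ has at least $W-D_*+1$ non-zeros.

The block $\alfa_t$ consists of vectors $f_{e,i}(t)\in\mathbb R^W$, one for each track $e$ and each $i\in\{0,1,2,3\}$. Let $(M\Gama)(t)$ be the concatenation of the vectors
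\begin{gather*}
(I-C_eC_e^+)f_{e,0}(t),\qquad f_{e,i}(t)-f_{e,i-1}(t-L)\quad(i\ge1),\\
\sum_eT_eC_e^+f_{e,0}(t)-\sum_eG_eC_e^+f_{e,3}(t-L).
\end{gather*}
Its length $P$ does not depend on $L$. Let $Y(t)$ equal $y(j)$ in the last group of entries when $t=4Lj$, and let all its other entries be zero.

Put $u_e[t]=C_e^+f_{e,0}(t)$. Then $M\Gama=Y$ holds exactly when the following two conditions hold. First, $f_{e,i}(t+iL)=C_eu_e[t]$ for all $e$, $i$ and $t$. Second, for each $0\le\rho<4L$, the sequence $j\mapsto u[\rho+4Lj]$ is a flow, with input $y$ if $\rho=0$ and with zero input otherwise. We define $\Gama_u$ by placing the flow $u$ at $\rho=0$ and zero at the other residues.

Next we merge the $P$ channels into one. Put $r=(16W+1)P$ and $L=2^{Pr}$. Split $\{2^0,\dots,2^{Pr-1}\}$ into $P$ sets of size $r$, with indicator sequences $s_1,\dots,s_P$. The non-zero differences between powers of two are distinct. Hence any two different shifted indicators have inner product at most one, while each has squared norm $r$.

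Let $S$ be the convolutional dictionary with filters $s_1,\dots,s_P$. Set $\D=SM$ and $\X_y=SY$, both scaled by a common integer that clears the denominators of $\D$. Then $\D$ is convolutional, with filters of length $2L$. A stripe spans $4L-1$ positions. It contains at most four multiples of $L$, which proves i).

For ii), put $E=M\Gama-Y$, so that $SE=0$. In a window of $2L-1$ positions, $M\Gama$ depends on the blocks of a single stripe. Fewer than $8W$ of these are non-zero, and each affects two positions. The sequence $Y$ affects at most one more. Hence $E$ has at most $r$ non-zeros in every such window.

Correlating $SE=0$ with the atom of a largest entry of $E$ gives $r\|E\|_\infty\le(r-1)\|E\|_\infty$. This is the coherence argument of \cite{PartI}, and it shows that $E=0$. Thus $\Gama$ is made of the $4L$ flows described above.

If two tracks had $u_e[t]\ne0$ at the same $t$, the stripe containing $t$, $t+L$, $t+2L$ and $t+3L$ would have at least $8(W-D_*+1)$ non-zeros. So all these flows are simple. If $\Gama\neq\mathbf 0$, at least one of them is non-zero.
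\end{proof}

\subsection{Hardness (Proof of Theorem~\ref{thm:hard})}

Take $W=1$ and $h=2$, with standard basis $e_1,e_2$. There are three scalar tracks. Two of them, denoted $\pm$, have $T_\pm=e_1$ and $G_\pm=\pm2e_1$. The third, the \emph{blocker}, has $T=e_2$ and $G=0$.

In a simple flow, write $v_j=u_+(j)+u_-(j)$. The first coordinate of \eqref{eq:flow} reads
\begin{equation}\label{eq:partition}
v_j=2s_{j-1}v_{j-1}+y_1(j),
\end{equation}
where $s_j=\pm1$ is the sign of the track that carries $v_j$, chosen arbitrarily if $v_j=0$. The second coordinate says that the blocker carries $y_2(j)$.

With zero input, the blocker is inactive and $|v_j|=2|v_{j-1}|$. A periodic simple flow is then zero, so $\sigma_\infty\ge8$ by Lemma~\ref{lem:network}. The flow with $(u_+,u_-)=(1,-1)$ at $j=0$ and $(2,2)$ at $j=1$ has zero input. It shows that $\sigma_\infty=8$ for all large $N$.

Let the integers $a_1,\dots,a_J$ be an instance of \textsc{Partition}, which is NP-complete \cite{Karp}. Let $y$ have period $J$, with $y_1(j)=2^ja_j$ for $1\le j\le J$. Let $y_2(j)=1$ when $J$ divides $j$, and $y_2(j)=0$ otherwise. The signal $\X_y$ has period $N=4LJ$ and polynomial size.

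In a simple flow with this input, the blocker is active at $j=0$ and at $j=J$, which forces $v_0=v_J=0$. Solving \eqref{eq:partition} gives
\begin{equation*}
0=v_J=2^J\sum_{j=1}^J\epsilon_ja_j,\qquad \epsilon_j=s_js_{j+1}\cdots s_{J-1},
\end{equation*}
so the instance has a solution. Conversely, let $\sum_j\epsilon_ja_j=0$ with signs $\epsilon_j$, where we may assume $\epsilon_J=1$. Then $s_j=\epsilon_j\epsilon_{j+1}$ defines a simple flow of period $J$.

By Lemma~\ref{lem:network}, $\X_y$ has a code with $\|\Gama\|_{0,\infty}\le4$ exactly when the instance has a solution. The problem is in NP, since one can guess the support and solve a linear system. \hfill$\square$

\subsection{Unbounded Delay (Proof of Theorem~\ref{thm:local}c)}

Take $W=h=1$, with a \emph{source} track $(T,G)=(0,1)$ and a \emph{loop} track $(T,G)=(1,2)$. In a simple flow with zero input, any activity at $j$ forces the loop to be active at $j+1$. No such flow is both non-zero and finitely supported, so $\sbar\ge8$.

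Consider the flow in which the source carries $1$ at $j=0$ and the loop carries $2^{j-1}$ for $j\ge1$. It gives a null vector $\Delt$ with exactly one non-zero at each of the positions $0,L,2L,\dots$ Lemma~\ref{lem:close} then gives $\sbar\le8$.

Delete the blocks of $\Delt$ beyond position $T$, and write the result as $\Gama-\Gama'$. Here $\Gama$ holds the even multiples of $L$ and $\Gama'$ holds the odd ones. Both codes have $\ell_{0,\infty}$ norm at most $2=\sbar/4$, and they differ at position $0$. Their signals agree up to time $T$, because the deleted atoms affect only later samples. \hfill$\square$

\subsection{Undecidability (Proof of Theorem~\ref{thm:compute}b)}

The Post correspondence problem gives pairs of words $(a_i,b_i)$ over $\{1,2\}$. It asks whether $a_{i_1}\cdots a_{i_\ell}=b_{i_1}\cdots b_{i_\ell}$ for some sequence with $\ell\ge1$. It is undecidable even for seven pairs \cite{MS}. Following Paterson \cite{Paterson}, let $[a]$ be the value of the word $a$ in base three, and put
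\begin{equation*}
A_i=\begin{pmatrix}3^{|a_i|}&0&[a_i]\\0&3^{|b_i|}&[b_i]\\0&0&1\end{pmatrix},\qquad v=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\end{equation*}
A sequence solves the instance exactly when $A_{i_\ell}\cdots A_{i_1}v$ lies in the plane $H$ of vectors whose first two coordinates are equal.

Take $h=3$ and an integer $W\ge4/\epsilon$. For each $i$, introduce a \emph{source} with $(T,G)=(0,A_iv)$ and a \emph{generator} with $(T,G)=(I,2A_i)$. Add one \emph{sink}, for which $G=0$ and the two columns of $T$ form a basis of $H$. Thus $D_*=3$, and the sizes $n$ and $m$ do not depend on the instance. Put $K=4W$.

A solution of the instance gives a finitely supported simple flow with zero input: one source, then generators, then the sink. In this case $\sbar\le K$.

Conversely, consider a non-zero simple flow with zero input, either periodic or finitely supported. By \eqref{eq:flow}, an active source or generator is followed by a generator or the sink. Likewise, an active generator or sink is preceded by a source or a generator.

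The flow cannot consist of generators alone. It would then be periodic, whereas a product of the matrices $2A_i$ is triangular with all diagonal entries at least two, and so fixes no non-zero vector. The flow therefore contains a source, followed by some generators and then the sink. This run solves the instance.

If the instance has no solution, Lemma~\ref{lem:network} thus shows that $\sbar$, and $\sigma_\infty$ for every $N$, are at least $8(W-2)\ge(2-\epsilon)K$. An algorithm that distinguished the two cases would decide the Post correspondence problem. \hfill$\square$

\section{Generic Filters (Proof of Theorem~\ref{thm:generic})}\label{app:generic}

Fix $N$ and a set $\mathcal T$ of atoms with at most $n$ in each stripe. There are countably many such choices, and the minors of $\D_{\mathcal T}$ are polynomials in the filters. It therefore suffices to find one filter bank for which $\D_{\mathcal T}$ has full column rank.

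Each atom covers $n$ samples, and each sample is covered by at most $n$ atoms of $\mathcal T$. By Hall's theorem, the atoms can be assigned to distinct samples that they cover. Choose $u_1,\dots,u_m\in(0,1)$ such that $1,u_1,\dots,u_m$ are linearly independent over $\mathbb Q$, and set $\d_c(i)=q^{(i-u_c)^2}$ for $0\le i<n$.

Extend the atoms and the assignments periodically to $\mathbb Z$. Give the atom with position $t$ and filter $c$ the \emph{center} $t+u_c$. The \emph{cost} of an assignment is the sum, over one period, of the squared distances between the centers and their assigned samples. If the cost has a unique minimizer, then the minor on the rows that it uses has a single leading term as $q\to0$, and is non-zero for small $q$.

A minimizer is increasing as a function of the center. Indeed, if two atoms are assigned in the opposite order, then each covers the other's sample, and exchanging the two samples in every period lowers the cost.

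Suppose that $g\ne g'$ are both minimizers. Then $\min(g,g')$ and $\max(g,g')$ are increasing assignments, and their costs add up to the costs of $g$ and $g'$. So both are minimizers too. But their costs differ by an integer plus $2\sum_c\nu_cu_c$, with integers $\nu_c\ge0$ that are not all zero. This difference cannot vanish, a contradiction. \hfill$\square$

\end{document}
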